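\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\K{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cA{{\mathcal A}}
\def\cV{{\mathcal V}}
\def\so{{\mathfrak{so}}}
\def\bd{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arctanh}{arctanh}

\title{The rigidity of hyperbolic cone-manifolds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite volume hyperbolic cone-manifold of dimension $n\ge4$ is
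infinitesimally rigid if its singular locus is a closed submanifold with tube radius
greater than $R_n=\arctanh(1/\sqrt n)$. The cone angles can be any positive numbers, and
they are not assumed to stay fixed during the deformation. The condition on the tube
radius holds automatically when all cone angles are at most $\pi/4$.

We then extend Wang's finiteness theorem to closed cone-manifolds with tube radius at
least a given $R>R_n$. We also obtain a geometric criterion for totally geodesic cycles
of codimension two to be linearly independent in cohomology with coefficients in
$\so(n,1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A closed hyperbolic manifold of dimension $n\ge3$ cannot be deformed, even to first
order; this is the theorem of Calabi and Weil (\cite{Cal}, \cite{We1}). In dimension $3$,
flexibility is recovered by allowing cone singularities along a geodesic link. Hodgson and
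Kerckhoff showed in \cite{HK1} that, if the cone angles are at most $2\pi$, then the angles
can be varied freely and determine the nearby structures. Infinitesimal rigidity relative
to the angles can fail above $2\pi$ (\cite{Izm}). However, by \cite{HK3}, the same
parametrization holds for all angles if the link has an embedded tube of radius
$\arctanh(1/\sqrt3)$.

Much less is known when $n\ge4$. Garland and Raghunathan \cite{GR} proved that the
holonomy of a cusped manifold is then locally rigid. On the other hand, Martelli and Riolo
\cite{MR} constructed paths of finite volume hyperbolic cone $4$-manifolds along which the
cone angles do vary, and they raised the problem of understanding when this is possible.
In their main example the singular surface has double points. When the singular locus is a
closed submanifold, the basic results are those of Montcouquiol \cite{Mon}, who worked in
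the larger class of Einstein metrics. He proved that, for cone angles less than $2\pi$,
an infinitesimal Einstein deformation which fixes the angles is trivial. For cone angles
less than $\pi$, he showed that every variation of the angles is realized by an
infinitesimal Einstein deformation.

This leaves two questions. Can the angles be varied through \emph{hyperbolic} structures,
as they can in dimension $3$? And is there any rigidity when the angles exceed $2\pi$? The
main goal of this paper is to answer both, in every dimension $n\ge 4$, under an explicit
lower bound on the tube radius.

\bigskip

Throughout, a \emph{hyperbolic cone-manifold} $N$ is a connected $n$-manifold with a closed
embedded submanifold $\Sigma$ of codimension two, called the \emph{singular locus}, and a
hyperbolic metric on $N\setminus\Sigma$. Near each component of $\Sigma$ the metric is
locally
\begin{equation}\label{tube}
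dr^2+\sinh^2\!r\,d\theta^2+\cosh^2\!r\,g_\Sigma .
\end{equation}
Here $g_\Sigma$ is a hyperbolic metric, the coordinate $\theta\in\R/\alpha\Z$ is defined
up to $\theta\mapsto\pm\theta+{\rm const}$, and $\alpha>0$ is the \emph{cone angle} of the
component. We say that $N$ has \emph{finite volume} if the complement of a compact set is
a finite, possibly empty, union of standard cusps. The \emph{tube radius} is the supremum
of the $R$ for which the tubes $r<R$ around the components of $\Sigma$ are embedded and
disjoint. Examples with arbitrarily large tube radius and cone angles, in every dimension,
are provided by the branched covers of Gromov and Thurston \cite{GT}. We set
$$R_n=\arctanh(1/\sqrt n).$$
Thus $R_4\approx0.54931$, and $R_n$ decreases to $0$ like $1/\sqrt n$.

\begin{theorem}\label{main}
Let $N$ be a finite volume hyperbolic cone-manifold of dimension $n\ge4$ with tube radius
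greater than $R_n$, and let $\rho$ be the holonomy representation of $N\setminus\Sigma$.
Then
$$H^1\bigl(\pi_1(N\setminus\Sigma);\so(n,1)_{{\rm Ad}\,\rho}\bigr)=0 .$$
Consequently every representation near $\rho$ is conjugate to $\rho$, and the cone angles
cannot be varied. Moreover, the cosine of each cone angle is an algebraic number.
\end{theorem}

No condition is placed on the angles, on the number of components of $\Sigma$, or on
their volumes. In particular, under this hypothesis none of Montcouquiol's angle-changing
Einstein deformations is hyperbolic. Small cone angles force a large tube radius, so for
these we obtain a statement with no other hypothesis.

\begin{corollary}\label{small}
The conclusions of Theorem \ref{main} hold for every finite volume hyperbolic
cone-manifold of dimension $n\ge4$ whose cone angles are all less than
$2\arcsin\bigl(\frac12\sqrt{1-1/n}\,\bigr)$. This includes all cone angles at most $\pi/4$.
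\end{corollary}

Wang \cite{Wang} proved that, for $n\ge4$, only finitely many hyperbolic $n$-manifolds have
volume below a given bound. We extend this to cone-manifolds whose angles are allowed to
range over all positive real numbers.

\begin{theorem}\label{finite}
Fix $n\ge4$, $R>R_n$ and $V>0$. Up to isometry, there are only finitely many closed
hyperbolic cone-manifolds of dimension $n$ with tube radius at least $R$ and volume at most
$V$. In particular, only finitely many have all cone angles at most $\pi/4$ and volume at
most $V$.
\end{theorem}

Theorem \ref{main} has content even when all the angles equal $2\pi$. A closed totally
geodesic submanifold of codimension two, together with the infinitesimal rotation around
it, defines a class in the second cohomology with coefficients in $\so(n,1)$. Millson
\cite{Mil} used totally geodesic cycles with coefficients to produce non-zero cohomology
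in sufficiently deep congruence covers of the standard arithmetic manifolds. The following
criterion involves no arithmetic and no covers.

\begin{corollary}\label{cycles}
Let $N$ be a closed hyperbolic manifold of dimension $n\ge4$. Let
$\Sigma_1,\dots,\Sigma_l$ be closed totally geodesic submanifolds of codimension two with
disjoint embedded tubes of radius greater than $R_n$. Then their classes in
$H^2(\pi_1N;\so(n,1))$ are linearly independent.
\end{corollary}

These results come from a vanishing theorem for compact manifolds with boundary. We call a
boundary component \emph{tubular of radius $R$} if it has a collar isometric to a region
$R\le r<R+\epsilon$ in a tube (\ref{tube}) around a closed hyperbolic manifold $\Sigma$. We
call it \emph{horospherical} if it has a collar $dr^2+e^{2r}g_S$, $0\le r<\epsilon$, with
$g_S$ flat. Removing tubes and cusps from a cone-manifold produces boundary components of
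these two kinds.

\begin{theorem}\label{bdrythm}
Let $M$ be a compact hyperbolic manifold of dimension $n\ge4$. Suppose that each boundary
component is tubular of radius at least $R_n$, horospherical, or totally geodesic. Then
$H^1(\pi_1M;\so(n,1))=0$.
\end{theorem}

The case where all components are horospherical is due to Garland and Raghunathan
\cite{GR}, and the case where all are totally geodesic is due to Kerckhoff and Storm
\cite{KS}. What is new is the presence of tubular components.

The proof uses the method of Hodgson and Kerckhoff \cite{HK3} for tubular boundaries in
dimension $3$. One puts a cohomology class in a standard form near the boundary, corrects
it to a harmonic representative, and chooses the boundary condition on the correction so
that the boundary term in a Weitzenb\"ock formula has a sign. Three things change in higher
dimensions. First, the metric on $\Sigma$ cannot expand uniformly as the length of a core
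geodesic can, and we find that \emph{every} standard form contributes with the same sign.
Second, the boundary condition of \cite{HK3} is built from the shape operator, and it has
to be replaced by a different one in order to reach the radius $R_n$. Third, we solve the
boundary value problem variationally, so that no perturbation is needed to make it
elliptic. The standard forms are found in Section \ref{prelim}, the boundary term is
estimated in Section \ref{term}, and the boundary value problem is solved in Section
\ref{bvalues}. The applications to cone-manifolds are in Section \ref{applic}.

We do not know whether the hypothesis on the tube radius can be dropped when $n\ge4$. The
two questions above are not settled here for tube radius at most $R_n$.

\section{Preliminary material}\label{prelim}

In this section we recall the Weitzenb\"ock formula for deformations of a hyperbolic
metric, in the tensor form used by Koiso \cite{Koi} and in \cite{Mon}, keeping track of the
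boundary term. We then describe all deformations of a boundary collar. We work in
orthonormal frames, sum over repeated indices, and identify vector fields with $1$-forms.

Let $M$ be a hyperbolic $n$-manifold, $n\ge2$, and let $\K$ be its sheaf of Killing fields.
This sheaf is locally constant, and $H^1(M;\K)=H^1(\pi_1M;\so(n,1))$. For a vector field
$X$ we write
$$\nabla_iX_j=(\delta^*X)_{ij}+A_{ij},$$
with $\delta^*X$ symmetric and $A=\frac12dX$ skew. A \emph{deformation tensor} is a
symmetric $2$-tensor which is locally of the form $\delta^*X$. Since the sheaf of vector
fields is fine, $H^1(M;\K)$ is the space of deformation tensors modulo the tensors
$\delta^*X$ with $X$ globally defined. Vector fields are not required to be tangent to
the boundary.

To a symmetric $2$-tensor $h$ we associate
$$a_{kij}=\nabla_ih_{jk}-\nabla_jh_{ik},\qquad t_j=a_{kkj}=(\dv h-d\tr h)_j .$$

\begin{lemma}\label{ident}
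If $h=\delta^*X$ then
\begin{align}
a_{kij}&=\nabla_kA_{ij}-g_{ki}X_j+g_{kj}X_i,\label{aX}\\
t_j&=\nabla_kA_{kj}-(n-1)X_j.\label{tX}
\end{align}
Every deformation tensor satisfies
\begin{align}
\dv t&=-(n-1)\tr h,\label{divt}\\
\nabla_ia_{kij}&=\nabla_kt_j+(n-2)h_{kj}+(\tr h)g_{kj}.\label{diva}
\end{align}
\end{lemma}

\begin{proof}
In curvature $-1$ we have $[\nabla_i,\nabla_j]X_k=g_{jk}X_i-g_{ik}X_j$. Expanding the
definition of $a$ gives
$$2a_{kij}=2\nabla_kA_{ij}+[\nabla_i,\nabla_j]X_k+[\nabla_i,\nabla_k]X_j
-[\nabla_j,\nabla_k]X_i,$$
which is (\ref{aX}). Its trace is (\ref{tX}). The last two identities are local, so we may
take $h=\delta^*X$. Then (\ref{divt}) follows from (\ref{tX}), because
$\nabla_j\nabla_kA_{kj}=0$. Finally $[\nabla_i,\nabla_k]A_{ij}=-(n-2)A_{kj}$, so
$$\nabla_ia_{kij}=\nabla_k\bigl(t_j+(n-1)X_j\bigr)-(n-2)A_{kj}-\nabla_kX_j+(\tr h)g_{kj},$$
which is (\ref{diva}).
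\end{proof}

We call a deformation tensor \emph{harmonic} if $t=0$. By (\ref{divt}), this is equivalent
to being traceless and divergence-free.

Now let $M$ be compact, and let $\nu$ be the \emph{inward} unit normal to $\bd M$. With
$i,j$ running over directions tangent to $\bd M$, we define
$$h^T_{ij}=h_{ij},\qquad \varphi_j=h_{\nu j},\qquad E_{ij}=a_{i\nu j},\qquad
\tau_j=a_{iij}.$$
For a boundary component $S$, the \emph{boundary term} of $h$ is
\begin{equation}\label{bdef}
b_S(h)=\int_S\bigl(-h^T\!\cdot E+\varphi\cdot\tau\bigr),
\end{equation}
where a dot denotes the sum of the products of corresponding components.

\begin{proposition}\label{weitz}
If $h$ is a harmonic deformation tensor, then $\tr E=0$ on $\bd M$, and
$$\int_M\Bigl(\tfrac12|a|^2+(n-2)|h|^2\Bigr)=\sum_Sb_S(h).$$
\end{proposition}

\begin{proof}
The first claim holds because $\tr E=-t_\nu$. By (\ref{diva}),
$$\nabla_i(h_{kj}a_{kij})=\tfrac12|a|^2+(n-2)|h|^2 .$$
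The integral over $M$ is therefore $-\int_{\bd M}h_{kj}a_{k\nu j}$. The terms with $k$
tangential give $-h^T\!\cdot E$. The terms with $k=\nu$ give $\varphi\cdot\tau$, since
$0=t_j=a_{\nu\nu j}+\tau_j$.
\end{proof}

By (\ref{tX}), a deformation tensor $\hat h+\delta^*X$ is harmonic exactly when
\begin{equation}\label{gauge}
\tfrac12\delta dX+(n-1)X=t(\hat h).
\end{equation}
On a closed manifold this equation can always be solved, by the Hodge decomposition. So
every class has a harmonic representative, and when $n\ge3$ Proposition \ref{weitz} shows
that it vanishes. This is the Calabi--Weil theorem.

We will need a companion fact, which in the untwisted case goes back to Lafontaine
\cite{Laf}. Let $\Sigma$ be a closed hyperbolic manifold of dimension $p\ge2$, and let
$\cN$ be a flat orthogonal vector bundle over it. Let $\cL(\cN)$ be the locally constant
sheaf of sections $u$ of $\cN$ with $\Hess u=u\,g_\Sigma$.

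\begin{lemma}\label{codazzi}
The sheaf $\cL(\cN)$ has no non-zero global sections. Every class in
$H^1(\Sigma;\cL(\cN))$ is represented by a traceless, divergence-free, $\cN$-valued tensor
$q$ which is locally of the form $u\,g_\Sigma-\Hess u$.
\end{lemma}

\begin{proof}
The operator $u\mapsto pu-\tr\Hess u$ is invertible on global sections of $\cN$, which
gives the first claim. As before, a class is represented by a tensor $q$ which is locally
$ug_\Sigma-\Hess u$. We may subtract the tensor given by a global section to make $q$
traceless. Since the Ricci curvature is $-(p-1)$, every tensor $ug_\Sigma-\Hess u$
satisfies $\dv q=d\tr q$. So $q$ is also divergence-free.
\end{proof}

\bigskip

From now on $n\ge4$. Let $U$ be a collar of a boundary component $S$ of one of our three
types, so that $\nu=\bd_r$. In the totally geodesic case the metric on $U$ is
$dr^2+\cosh^2\!r\,g_\Sigma$ with $r\ge0$, where we write $\Sigma=S$.

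Define a subsheaf $\K_0\subset\K$ on $U$ as follows. It consists of the constant multiples
of $\bd_\theta$ in the tubular case, of the parallel vector fields of $g_S$ in the
horospherical case, and of zero in the geodesic case. A \emph{multivalued} vector field is
a collection of vector fields on the sets of an open cover of $U$ whose differences lie in
$\K_0$. Its image under $\delta^*$ is a well-defined deformation tensor.

A \emph{standard form} on $U$ is a deformation tensor
\begin{equation}\label{standard}
h_0=\delta^*X_0+h_1,\qquad h_1=\cosh^2\!r\;q_0+\sinh r\cosh r\;q_1,
\end{equation}
whose ingredients are as follows. The field $X_0$ is multivalued, and is locally a
combination of sections of $\K_0$ with coefficients independent of $r$.
\begin{itemize}
\item In the tubular case, $q_0$ is a traceless, divergence-free tensor on $\Sigma$. The
tensor $q_1$ vanishes unless $\alpha\in2\pi\Z$, and then it is locally
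$q'\cos\theta+q''\sin\theta$ with $q',q''$ traceless and divergence-free on $\Sigma$.
\item In the horospherical case, $h_1=0$.
\item In the geodesic case, $q_0=0$ and $q_1$ is traceless and divergence-free on $\Sigma$.
\end{itemize}

\begin{proposition}\label{stdprop}
Every class in $H^1(U;\K)$ is represented by a standard form.
\end{proposition}

\begin{proof}
A partition of unity on $S$ shows that every class coming from $H^1(U;\K_0)$ is
represented by some $\delta^*X_0$.

Suppose first that $S$ is tubular. A local vector field $w$ on $\Sigma$ lifts to a field on
$U$ which is independent of $r$ and $\theta$, and $\delta^*$ of the lift is
$\cosh^2\!r\,\delta^*w$. For a local function $u=u'\cos\theta+u''\sin\theta$, with $u',u''$
functions on $\Sigma$, put
$$X_u=u\,\bd_r+\coth r\,(\bd_\theta u)\,\bd_\theta-\tanh r\,\grad_\Sigma u .$$
Taking the Lie derivative of (\ref{tube}) and using $\bd_\theta^2u=-u$, we find that all
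components cancel except those along $\Sigma$:
\begin{equation}\label{Xu}
\delta^*X_u=\sinh r\cosh r\,(u\,g_\Sigma-\Hess_\Sigma u).
\end{equation}
Let $\K_1$ consist of the lifts of Killing fields of $\Sigma$, and let $\K_2$ consist of
the $X_u$ with $\Hess_\Sigma u=ug_\Sigma$. The ranks of $\K_0,\K_1,\K_2$ are $1$,
$(n-1)(n-2)/2$ and $2(n-1)$, so $\K=\K_0\oplus\K_1\oplus\K_2$.

The fibers of the projection $\pi:U\to\Sigma$ are homotopy equivalent to circles. For each
summand we have the exact sequence
$$0\to H^1(\Sigma;\pi_*\K_i)\to H^1(U;\K_i)\to H^0(\Sigma;R^1\pi_*\K_i).$$
Let $o$ be the orientation line bundle of the fibers. For $i=1$, the sheaf $\pi_*\K_1$ is
the sheaf of Killing fields of $\Sigma$, and $R^1\pi_*\K_1=\pi_*\K_1\otimes o$. The latter
has no global sections, since a closed hyperbolic manifold of dimension $n-2\ge2$ has no
Killing fields. So every class comes from $\Sigma$. Taking its harmonic representative
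there gives the term $\cosh^2\!r\,q_0$.

For $i=2$, the monodromy around a fiber is a rotation by $\alpha$. If $\alpha\notin2\pi\Z$
then both direct images vanish. If $\alpha\in2\pi\Z$, the functions $\cos\theta$ and
$\sin\theta$ span a flat orthogonal bundle $\cN$ over $\Sigma$, and the direct images are
$\cL(\cN)$ and $\cL(\cN\otimes o)$. Lemma \ref{codazzi} and (\ref{Xu}) then give the term
$\sinh r\cosh r\,q_1$.

If $S$ is totally geodesic, put $X_u=u\,\bd_r-\tanh r\grad_\Sigma u$ for $u$ a local function
on $\Sigma$. Then (\ref{Xu}) holds again and $\K=\K_1\oplus\K_2$. The first summand has no
first cohomology, by the Calabi--Weil theorem in dimension $n-1\ge3$. Lemma \ref{codazzi}
handles the second.

Finally, suppose that $S$ is horospherical. We show that $H^1(U;\K_0)\to H^1(U;\K)$ is
onto. By averaging over a finite regular cover, we may assume that $S$ is a torus. The
monodromy of $\K$ is then unipotent. Induction on a filtration with constant quotients
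shows that the cohomology is computed by translation invariant forms. Identify $\so(n,1)$
with the conformal vector fields on $\R^{n-1}$, with coordinates $y$. A class is then given
by conformal fields $c_i$ with $\bd_ic_j=\bd_jc_i$, and it is zero if $c_i=\bd_ic$ for a
conformal field $c$. Choose a vector field $F$ on $\R^{n-1}$ with $\bd_iF=c_i$. The
traceless symmetric part of its Jacobian is a constant matrix $C$. Hence $F-Cy$ is
conformal, and it lies in $\so(n,1)$ by Liouville's theorem, since $n-1\ge3$. So our class
is also given by the constant fields $Ce_i$, which lie in $\K_0$.
\end{proof}

Using a cutoff function, we can therefore represent any class in $H^1(M;\K)$ by a tensor
$\hat h$ which is standard near each boundary component. In view of Proposition
\ref{weitz}, Theorem \ref{bdrythm} is reduced to the following.

\medskip
\noindent{\bf Boundary value problem:}
{\em Impose a condition on $X$ along $\bd M$ under which equation (\ref{gauge}) has a
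smooth solution, and which forces $b_S(\hat h+\delta^*X)\le0$ on every boundary component
$S$.}

\section{The boundary term}\label{term}

In this section we first compute the boundary term of $\delta^*X$ for an arbitrary,
possibly multivalued, vector field $X$. We then choose the boundary condition, and show that
it makes the whole boundary term non-positive.

Fix a boundary component $S$ and put $m=n-1$. All indices are now tangential, and $\nabla$
and $\dv$ refer to the induced metric on $S$. Let $B$ be the shape operator for the normal
$\nu$, with eigenvalues $k_j$ and trace $H$. It is parallel in each of our three cases. We
have $B=I$ if $S$ is horospherical and $B=0$ if $S$ is geodesic. If $S$ is tubular of radius
$R$, then $B$ equals $\coth R$ on $\bd_\theta$ and $\tanh R$ on the directions along
$\Sigma$.

Along $S$ we write
$$X=v+f\nu,\qquad Y_j=A_{\nu j},\qquad \nabla_iv_j=s_{ij}+Z_{ij},$$
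with $v$ tangential, $s$ symmetric and $Z$ skew. Then $Z$ is the tangential part of $A$. We
also put
$$P=Y-Bv,\qquad G=(HI-B)Y-(m-1)v .$$
For a section of $\K_0$, the field $v$ is parallel, $f=0$ and $Y=Bv$. One checks that $G=0$
as well; in the tubular case this is because $(H-\coth R)\coth R=m-1$. So
$f,\nabla v,\nabla Y,P$ and $G$ are single-valued even when $X$ is multivalued.

\begin{lemma}\label{bvals}
For $h=\delta^*X$ we have
\begin{align*}
h^T&=s+fB, & \varphi&=df+P,\\
E_{ij}&=\nabla_iY_j-B_{il}Z_{lj}+f\delta_{ij}, & \tau_j&=\nabla_iZ_{ij}+G_j .
\end{align*}
\end{lemma}

\begin{proof}
Let $D$ be the connection of $M$. Then $D_i\nu=B_{ij}e_j$ and
$D_ie_j=\nabla_ie_j-B_{ij}\nu$. It follows that
\begin{align*}
D_iX_j&=\nabla_iv_j+fB_{ij}, & D_iX_\nu&=\nabla_if-(Bv)_i,\\
D_iA_{\nu j}&=\nabla_iY_j-B_{il}Z_{lj}, &
D_lA_{ij}&=\nabla_lZ_{ij}+B_{li}Y_j-B_{lj}Y_i .
\end{align*}
The first line gives $h^T$ and $\varphi$, since $h_{i\nu}=D_iX_\nu-A_{i\nu}$. Substituting
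the second line in (\ref{aX}) gives $E$ and $\tau$.
\end{proof}

In particular, the condition $\tr E=0$ of Proposition \ref{weitz} reads
\begin{equation}\label{fvalue}
f=-\tfrac1m\dv Y .
\end{equation}

\begin{proposition}\label{formula}
If $X$ satisfies (\ref{fvalue}), then, in a frame which diagonalizes $B$,
\begin{equation}\label{bformula}
b_S(\delta^*X)=\int_S\Bigl(-\nabla v\cdot\nabla Y+\sum_{i,j}k_jZ_{ij}^2
+(m-2)f\dv v+(m-1)Hf^2+P\cdot G\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{bvals},
$$h^T\!\cdot E=s\cdot\nabla Y-\tr(sBZ)+f\dv v+fB\cdot\nabla Y+Hf^2 .$$
We integrate $\varphi\cdot\tau$ by parts. This involves only single-valued quantities, and
$\nabla_j\nabla_iZ_{ij}=0$, so
$$\int_S\varphi\cdot\tau=\int_S\bigl(-f\dv G-Z\cdot\nabla P+P\cdot G\bigr).$$
Since $B$ is parallel,
\begin{align*}
-f\dv G&=-fH\dv Y+fB\cdot\nabla Y+(m-1)f\dv v,\\
-Z\cdot\nabla P&=-Z\cdot\nabla Y+\tr(ZBs)+\sum_{i,j}k_jZ_{ij}^2 .
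\end{align*}
Transposing shows that $\tr(ZBs)=-\tr(sBZ)$. So these traces cancel in (\ref{bdef}), as do
the terms $fB\cdot\nabla Y$. The result follows on substituting $\dv Y=-mf$.
\end{proof}

Our boundary condition will be
\begin{equation}\label{bc}
Y=Lv,
\end{equation}
for a parallel symmetric endomorphism $L$ of $TS$. We take $L=I$ if $S$ is horospherical
and $L=0$ if $S$ is geodesic. If $S$ is tubular, we will arrange that its radius is exactly
$R_n$, so that its principal curvatures are $\sqrt n$ and $1/\sqrt n$. We then take
\begin{equation}\label{Ldef}
L=\sqrt n\ \text{ on }\bd_\theta,\qquad
L=\frac{n-1}{2\sqrt n}\ \text{ on the directions along }\Sigma .
\end{equation}
If one puts $n=3$ in (\ref{Ldef}) then $L=B$, and (\ref{bc}) becomes the unperturbed form
of the tangential boundary condition of \cite{HK3}.

\begin{proposition}\label{negative}
Let $S$ be tubular of radius $R_n$, horospherical, or totally geodesic. If a multivalued
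field $X$ satisfies (\ref{fvalue}) and (\ref{bc}), then $b_S(\delta^*X)\le0$.
\end{proposition}

\begin{proof}
In the geodesic case $Y$, $f$, $B$ and $P$ vanish, so $b_S=0$. In the horospherical case
$Y=v$, $P=0$, $H=m$ and $f=-\frac1m\dv v$. Then (\ref{bformula}) becomes
$$b_S(\delta^*X)=-\int_S\Bigl(|s|^2-\tfrac1m(\tr s)^2\Bigr)\le0 .$$

Now let $S$ be tubular, and put $\kappa=1/\sqrt n$. Then $H=2m\kappa$. Locally $S$ is the
product of a line and a hyperbolic space. Let $e_0$ be the unit vector in the $\theta$
direction, and write $v=v_0e_0+w$ with $w\perp e_0$. We split $\nabla v$ into four blocks.
Let $x=\nabla_0v_0$ and $w'=\nabla_0w$. Let $\xi$ and $W$ be the derivatives of $v_0$ and
$w$ in the directions along $\Sigma$. Let $z=\tr W$, and let $W^a$ be the skew part of $W$.
Then
\begin{align*}
Y&=\kappa\Bigl(nv_0e_0+\frac m2w\Bigr), & f&=-\kappa\Bigl(\frac{nx}m+\frac z2\Bigr),\\
P&=\kappa\,\frac{m-2}2\,w, & G&=-\frac{m-2}{2n}\,w .
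\end{align*}
After division by $\kappa$, the five terms of (\ref{bformula}) are, in order,
\begin{gather*}
-n\bigl(x^2+|\xi|^2\bigr)-\frac m2\bigl(|w'|^2+|W|^2\bigr),\qquad
\frac{n+1}4|w'-\xi|^2+|W^a|^2,\\
-(m-2)\Bigl(\frac{nx}m+\frac z2\Bigr)(x+z),\qquad
\frac{2m(m-1)}n\Bigl(\frac{nx}m+\frac z2\Bigr)^2,\qquad
-\frac{(m-2)^2}{4n}|w|^2 .
\end{gather*}
In their sum, the coefficient of $x^2$ is
$\frac nm\bigl(-m-(m-2)+2(m-1)\bigr)=0$. The coefficient of $z^2$ is $\frac1n$, that of
$xz$ is $\frac{m^2+4}{2m}$, and that of $\xi\cdot w'$ is $-\frac{m+2}2$.

The vector field $xw-(\xi\cdot w)e_0$ is globally defined on $S$; it is unchanged when $e_0$
is reversed or a constant is added to $v_0$. Its divergence is $xz-\xi\cdot w'$, because the
Hessian of $v_0$ is symmetric. So we may replace $xz$ by $\xi\cdot w'$ in the integral, and
we obtain
\begin{align*}
\kappa^{-1}b_S(\delta^*X)=
&-\int_S\Bigl(\frac{3n-1}4|\xi|^2+\frac{n-3}{n-1}\,\xi\cdot w'+\frac{n-3}4|w'|^2\Bigr)\\
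&-\int_S\Bigl(\frac{n-1}2|W|^2-|W^a|^2-\frac{z^2}n\Bigr)
-\frac{(n-3)^2}{4n}\int_S|w|^2 .
\end{align*}
The first integrand is non-negative, since
$$\frac{n-3}{n-1}\,|\xi\cdot w'|\le\frac{n-3}4|w'|^2+\frac{n-3}{(n-1)^2}|\xi|^2 .$$
The second is non-negative, since $|W|^2\ge|W^a|^2+z^2/(n-2)$.
\end{proof}

\begin{remark*}
The quantity $x$ records the change in the cone angle. At a general radius $R$, with
$L=\coth R$ on $\bd_\theta$, the coefficient of $x^2$ in (\ref{bformula}) is
$(n-2)(n-1)^{-2}\coth R\,(\coth^2R-n)$. This is what determines the constant $R_n$.
\end{remark*}

It remains to include the standard form.

\begin{theorem}\label{sign}
Let $S$ be tubular of radius $R_n$, horospherical, or totally geodesic. Suppose that
$h=h_0+\delta^*X$ near $S$, where $h_0$ is a standard form and $X$ satisfies (\ref{bc}). If
$\tr E(h)=0$, then $b_S(h)\le0$.
\end{theorem}

\begin{proof}
Write $h_0=\delta^*X_0+h_1$ as in (\ref{standard}). If $X_0$ is non-zero, its dual $1$-form
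is $\sinh^2\!r$ or $e^{2r}$ times a local $1$-form on $S$. Differentiating in $r$ shows that
$X_0$ satisfies $Y=Bv$. Since $L=B$ on the directions spanned by $\K_0$, the multivalued
field $X_0+X$ satisfies (\ref{bc}). We rename this field $X$, so that $h=\delta^*X+h_1$.

Next we find the boundary values of $h_1$. Let $\hat q_i=\cosh^2\!r\,q_i$. The components
of $\hat q_i$ in an orthonormal frame parallel along the $r$-lines do not depend on $r$, and
$h_1=\hat q_0+\tanh r\,\hat q_1$. Since $h_1(\nu,\cdot)=0$ throughout the collar, we have
$$\varphi(h_1)=0,\qquad \tau(h_1)=\dv h_1^T-d\tr h_1^T=0,$$
$$E(h_1)=\bd_rh_1+Bh_1=\tanh r\,\hat q_0+\hat q_1 .$$
In particular $\tr E(h_1)=0$. So $X$ satisfies (\ref{fvalue}), and Proposition
\ref{negative} applies to it.

Let $T$ be either $h_1^T$ or $E(h_1)$. This tensor is symmetric, traceless and
divergence-free. It has components only along $\Sigma$, where $B$ is a scalar. Hence $T$ is
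pointwise orthogonal to $I$, $B$, $Z$ and $BZ$. The components of $v$ and $Y$ along $\Sigma$
are single-valued, so integration by parts gives
$\int_ST\cdot\nabla v=\int_ST\cdot\nabla Y=0$. By Lemma \ref{bvals} all cross terms in
(\ref{bdef}) vanish, and
$$b_S(h)=b_S(\delta^*X)+b_S(h_1).$$

In the horospherical and geodesic cases $h_1$ vanishes on $S$, so $b_S(h_1)=0$. In the
tubular case $\hat q_1$ has mean zero on each $\theta$-circle, while $\hat q_0$ is constant
there. With $\kappa=\tanh R_n$, this gives
$$b_S(h_1)=-\int_S(\hat q_0+\kappa\hat q_1)\cdot(\kappa\hat q_0+\hat q_1)
=-\kappa\int_S\bigl(|\hat q_0|^2+|\hat q_1|^2\bigr)\le0 .\qedhere$$
\end{proof}

\section{Solving the boundary value problem}\label{bvalues}

In this section we prove that equation (\ref{gauge}) can be solved with the boundary
condition (\ref{bc}). We first state the result and show how it completes the proof of the
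vanishing theorem.

\begin{theorem}\label{existence}
Let $M$ be a compact hyperbolic $n$-manifold. Let $L$ be a smooth symmetric endomorphism of
$T\bd M$ which is either zero or positive definite on each boundary component. For every
smooth $1$-form $\zeta$ there is a vector field $X$, smooth up to the boundary, with
$$\tfrac12\delta dX+(n-1)X=\zeta\ \text{ on }M,\qquad Y=Lv\ \text{ on }\bd M .$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{bdrythm}]
To each tubular component of radius $R>R_n$, attach the region $R_n\le r\le R$ of its tube.
This does not change the fundamental group or the holonomy. So we may assume that all
tubular components have radius $R_n$.

Represent a class in $H^1(M;\K)$ by a tensor $\hat h$ which is standard near $\bd M$. Apply
Theorem \ref{existence} with $\zeta=t(\hat h)$ and with $L$ as in Section \ref{term}. Then
$h=\hat h+\delta^*X$ is harmonic, so $\tr E(h)=0$. By Theorem \ref{sign}, every $b_S(h)$ is
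non-positive. Proposition \ref{weitz} now gives $h=0$, so the class is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Consider the inner product on smooth $1$-forms given by
$$Q(X,X')=\int_M\bigl(A\cdot A'+(n-1)X\cdot X'\bigr)+\int_{\bd M}Lv\cdot v',$$
and let $\cV$ be the completion. An element of $\cV$ is determined by its image in
$L^2(M)$, because $X$ determines $dX$ as a distribution, and the two together determine $v$
by Stokes' theorem. By the Riesz representation theorem there is an $X\in\cV$ with
\begin{equation}\label{weak}
Q(X,X')=\int_M\zeta\cdot X'\qquad\text{for all }X'\in\cV .
\end{equation}
If $X$ and $X'$ are smooth, then
$$Q(X,X')=\int_M\bigl(\tfrac12\delta dX+(n-1)X\bigr)\cdot X'
+\int_{\bd M}(Lv-Y)\cdot v' .$$
So $X$ solves the interior equation in the sense of distributions, and it will satisfy the
boundary condition once we know that it is smooth.

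Applying $\delta$ to the equation gives $(n-1)\delta X=\delta\zeta$. Thus $\delta X$ is
smooth up to the boundary, and $X$ satisfies the elliptic system
\begin{equation}\label{elliptic}
(\delta d+d\delta)X+2(n-1)X=2\zeta+\tfrac1{n-1}\,d\delta\zeta .
\end{equation}
In particular, $X$ is smooth in the interior.

Next we consider derivatives along the boundary. Take any finite list of vector fields on
$M$ which are tangent to $\bd M$. Let $\Phi_\sigma$ be the composition of their flows for
small times $\sigma=(\sigma_1,\dots,\sigma_l)$. Pulling back $1$-forms by $\Phi_\sigma$
commutes with $d$ and with restriction to $\bd M$, so it is a bounded automorphism of
$\cV$. The form $\Phi_\sigma^*X$ solves the problem (\ref{weak}) with the metric, $L$ and
$\zeta$ replaced by their pull-backs. The resulting bilinear forms on $\cV$ are uniformly
coercive. They and the right-hand sides depend smoothly on $\sigma$ in the operator norm,
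since $\sigma$ enters only through smooth coefficients. Hence $\sigma\mapsto\Phi_\sigma^*X$
is a smooth map to $\cV$. Differentiating at $\sigma=0$, we see that all iterated Lie
derivatives of $X$ along fields tangent to $\bd M$ lie in $\cV$.

In boundary normal coordinates, therefore, $X$ and $dX$ have tangential derivatives of all
orders in $L^2$. The components of $\bd_rX$ are combinations of those of $X$, $dX$,
$\delta X$ and the tangential derivatives of $X$. So $\bd_rX$ has the same property.
Equation (\ref{elliptic}) expresses $\bd_r^2X$ through terms with at most one normal
derivative. By induction, all derivatives of $X$ lie in $L^2$, and $X$ is smooth up to the
boundary.
\end{proof}

\section{Applications to cone-manifolds}\label{applic}

We now return to cone-manifolds and prove the remaining results of the introduction.

\subsection{Infinitesimal and local rigidity}\label{local}
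\hfill\\
Let $N$ be as in Theorem \ref{main}. Removing the open tubes of radius $R_n$ and small
neighborhoods of the cusps leaves a compact manifold which is homotopy equivalent to
$N\setminus\Sigma$. Theorem \ref{bdrythm} applies to it, and gives the vanishing of the
cohomology. By Weil's theorem \cite{We2}, every representation near $\rho$ is then
conjugate to $\rho$, by an element near the identity. The holonomy of a meridian has trace
$n-1+2\cos\alpha$ in $O(n,1)$, so the cone angles are constant in any continuous family.
Finally, the representations form a real algebraic set defined over $\Q$, in which points
with algebraic coordinates are dense. One of these points is conjugate to $\rho$, so
$\cos\alpha$ is algebraic. This proves Theorem \ref{main}.

We will also need local rigidity for the metrics themselves. We say that closed
cone-manifolds $N_j$ \emph{converge} to $N$ if, for some $r_0$ less than all the tube radii,
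the complements $M_j$ of the open $r_0$-tubes converge smoothly to the corresponding
complement $M\subset N$.

\begin{proposition}\label{isom}
Let $N$ be closed, of dimension $n\ge4$, with tube radius greater than $R_n$. If $N_j$
converges to $N$, then $N_j$ is isometric to $N$ for all large $j$.
\end{proposition}

\begin{proof}
For large $j$ we may conjugate the holonomy of $M_j$, by an element near the identity, so
that it equals $\rho$. Nearby structures with the same holonomy differ only by an isotopy in
a thickening (\cite[Theorem I.1.7.1]{CEG}). So $M_j$ embeds isometrically in
$N\setminus\Sigma$, close to $M$ and compatibly with the developing maps. Each boundary
component of $M_j$ develops into the hypersurface at distance $r_0$ from a codimension two
subspace which is invariant under its holonomy group. There is only one such subspace,
since its ideal boundary is the limit set of that group. So the image of $\bd M_j$ is
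$\bd M$, and $M_j$ is isometric to $M$. The boundary determines the tubes, so the isometry
extends over them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cycles}]
Let $\Sigma$ be the union of the $\Sigma_i$, and let $o$ be the orientation line bundle of
its normal bundle. The Thom isomorphism gives an exact sequence
$$H^1(N\setminus\Sigma;\K)\to H^0(\Sigma;\K\otimes o)\to H^2(N;\K).$$
The rotation $\bd_\theta$ around $\Sigma_i$ is a non-zero section of $\K\otimes o$ over
$\Sigma_i$, and the class of $\Sigma_i$ is by definition its image. The first group vanishes
by Theorem \ref{main}, applied with all cone angles equal to $2\pi$.
\end{proof}

\subsection{Cone angles and tube radius}\label{collars}
\hfill\\
Let $N$ have finite volume and tube radius at least $R>0$, and let
$\Gamma=\pi_1(N\setminus\Sigma)$. We begin by recalling two standard constructions; see
\cite{HK2} for dimension $3$ and \cite{Bel} for higher dimensions.

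In (\ref{tube}), keep $\sinh r$ and $\cosh r$ for $r\ge R/4$, and extend them to positive,
increasing, convex functions of $r\in\R$. Near $-\infty$ we take the first to be an
exponential and the second a constant plus an exponential. This gives a complete metric $g'$
on $N\setminus\Sigma$. Its curvature is non-positive and is bounded below in terms of $R$.
The ends around $\Sigma$ are locally convex, and hence $\pi_1$-injective.

Let $\widetilde N$ be the completion of the universal cover of $N\setminus\Sigma$, with its
original metric. By $\pi_1$-injectivity, it is locally isometric to $\HH^n$ or to the
infinite cyclic cover $\widehat\HH^n$ of $\HH^n$ branched along $\HH^{n-2}$. So it is a
CAT($-1$) space, by the Cartan--Hadamard theorem \cite[II.4.1]{BH}. Its singular set is a
disjoint union of convex copies of $\HH^{n-2}$, which we call \emph{sheets}. The minimal
distance between distinct sheets is twice the tube radius. A sheet $\Pi$ is the fixed set of
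each non-trivial power of its meridian $\mu\in\Gamma$, and $\Gamma$ acts freely away from
the sheets. A neighborhood of $\Pi$ of constant radius is isometric to the corresponding
neighborhood in $\widehat\HH^n$, as long as it meets no other sheet.

The next estimate is a simple form of the tube packing argument of \cite{HK2}.

\begin{lemma}\label{chord}
Let $\Pi$ be a sheet with cone angle $\alpha<\pi$, and let $D$ be its distance from the
nearest other sheet. Then $\sinh R\le\sinh D\,\sin(\alpha/2)$.
\end{lemma}

\begin{proof}
There are other sheets because $N$ has finite volume, and the distance $D$ is attained
because $\Sigma$ is compact. Let $y$ be the point closest to $\Pi$ on a nearest sheet
$\Pi'$. This point is unique, since $\widetilde N$ is CAT($-1$). As $\mu y\ne y$, it follows
that $\mu\Pi'\ne\Pi'$, and so $d(y,\mu y)\ge2R$. The points $y$ and $\mu y$ are the ends of
an isosceles triangle with legs $D$ and apex angle $\alpha$, lying in the $D$-neighborhood
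of $\Pi$. Its base has length $c\ge2R$, and $\sinh(c/2)=\sinh D\sin(\alpha/2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
We may assume that $\Sigma$ is non-empty. Let $R$ be the tube radius, and choose $\Pi$ with
$D=2R$. Lemma \ref{chord} gives
\begin{equation}\label{collar}
\cosh R\ge\frac1{2\sin(\alpha/2)} .
\end{equation}
Under the hypothesis, the right-hand side is greater than $(1-1/n)^{-1/2}=\cosh R_n$. The
last sentence of the corollary holds because $\sin(\pi/8)<\sqrt3/4$.
\end{proof}

\subsection{Finiteness}
\hfill\\
Fix $n\ge4$, $R>R_n$ and $V$, and let $N$ be a closed cone-manifold with tube radius at
least $R$ and volume at most $V$. In this subsection, all constants depend only on $n$, $R$
and $V$. We show that $N$ has bounded geometry, and then apply Proposition \ref{isom}.

\begin{lemma}\label{angles}
The cone angles of $N$ lie in a fixed compact subset of $(0,\infty)$, and the total volume
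of $\Sigma$ is bounded.
\end{lemma}

\begin{proof}
By the Margulis lemma, each component $\Sigma_i$ has volume at least some $v_0>0$. An
embedded tube of radius $r$ around it has volume
$$\alpha\vol(\Sigma_i)\,\frac{\cosh^{n-1}r-1}{n-1}.$$
Taking $r=R$ bounds $\alpha$ from above. If $\alpha<\pi$ and $D$ is as in Lemma
\ref{chord}, then the tube of radius $D/2$ is embedded, and
$$\cosh^2(D/2)\ge\tfrac12\sinh D\ge\alpha^{-1}\sinh R .$$
As $\alpha\to0$, the volume of this tube grows at least like $\alpha^{(3-n)/2}$. Since
$n\ge4$, this bounds $\alpha$ from below. The tubes of radius $R$ now bound $\vol(\Sigma)$.
\end{proof}

\begin{lemma}\label{margulis}
There is a constant $\varepsilon\in(0,R/4)$ such that, for each $y\in\widetilde N$, the
elements of $\Gamma$ moving $y$ less than $\varepsilon$ generate a virtually nilpotent
group.
\end{lemma}

\begin{proof}
If $y$ is at distance at least $R/2$ from all sheets, this is the Margulis lemma
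\cite[\S8]{BGS} for the metric $g'$. Otherwise $y$ is within $R/2$ of a sheet $\Pi$. The
elements in question then preserve $\Pi$, and they move the projection of $y$ to $\Pi$ less
than $\varepsilon$. By the Margulis lemma for $\Sigma$, they act on $\Pi$ through a cyclic
group. The kernel of this action is generated by a power of the meridian, so the group is
virtually abelian.
\end{proof}

The proof of the next lemma adapts the pigeonhole estimate for Margulis tubes of Reznikov
\cite{Rez}.

\begin{lemma}\label{systole}
There is a constant $\ell_0>0$ such that every hyperbolic element of $\Gamma$ has
translation length at least $\ell_0$.
\end{lemma}

\begin{proof}
Let $\gamma$ have axis $\cA$ and translation length $\ell<\varepsilon$, and let $\Lambda$ be
the stabilizer of $\cA$. We will use the following observation twice. If a hyperbolic
element moves a point of a sheet less than $\varepsilon$, then it preserves that sheet, and
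so the sheet contains its axis.

Thus there are two cases. Either $\cA$ misses all sheets and $\Lambda$ is infinite cyclic,
or $\cA$ lies in a sheet and $\Lambda$ is an extension of an infinite cyclic group by the
meridian subgroup $\langle\mu\rangle$. Replacing $\gamma$ by an element of smaller
translation length, we may assume that $\Lambda$ is $\langle\gamma\rangle$ or
$\langle\gamma,\mu\rangle$. The group $\Lambda$ acts on the corresponding model space,
$\HH^n$ or $\widehat\HH^n$.

The rotational part of $\gamma^2$ around $\cA$ is described by at most
$d=\lfloor(n-1)/2\rfloor$ angles. In the second case one of these is the change in $\theta$,
taken modulo $\alpha$. Given an integer $J$, Dirichlet's theorem provides $1\le j\le J^d$
such that each angle of $\gamma^{2j}$ is within $1/J$ of a whole number of turns. Multiplying
by a power of $\mu$ if necessary, we get a hyperbolic element $\lambda\in\Lambda$ which moves
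every point of the model within distance $r$ of $\cA$ by at most
$$2J^d\ell\cosh r+Ce^r/J .$$
Take $J=\lceil2Ce^r/\varepsilon\rceil$. The displacement is then less than $\varepsilon$
provided that $\ell e^{(d+1)r}\le c$, for a suitable constant $c>0$. We may assume that
$\ell$ is small, and we define $r\ge1$ by $\ell e^{(d+1)r}=c$.

The $r$-neighborhood $T$ of $\cA$ in $\widetilde N$ meets no sheet which does not contain
$\cA$. Indeed, up to the first radius at which it met one, it would agree with the model.
So $\lambda$ would move a point of that sheet less than $\varepsilon$, contrary to our
observation. Hence $T$ is isometric to the model neighborhood.

Suppose that $\beta T$ meets $T$, where $\beta\in\Gamma$. By Lemma \ref{margulis}, $\lambda$
and $\beta\lambda\beta^{-1}$ generate a virtually nilpotent group. Two hyperbolic isometries
of a CAT($-1$) space with different axes generate a group of exponential growth, so
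$\beta\in\Lambda$. Therefore $T/\Lambda$ embeds in $N$. Using the lower bound on the cone
angles, we obtain
$$V\ge\vol(T/\Lambda)\ge c'\ell\sinh^{n-1}r\ge c''\ell^{\,1-(n-1)/(d+1)} .$$
The exponent is negative, because $n-1>d+1$ when $n\ge4$. This bounds $\ell$ from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $y\in\widetilde N$ be at distance at least $R/4$ from all sheets, and suppose that
$\gamma\ne1$ moves $y$ less than $\varepsilon$. We bound this displacement from below.

If $\gamma$ is a power of the meridian of a sheet $\Pi$, project $y$ to the convex
$R/4$-neighborhood of $\Pi$; the bound then follows from Lemma \ref{angles}. If $\gamma$
preserves a sheet and acts non-trivially on it, then $\gamma$ is hyperbolic. If $\gamma$
preserves no sheet, then the points it moves less than $\varepsilon$ stay at distance at
least $R/2$ from the sheets. The action on that region is free, proper and cocompact, so the
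displacement attains a positive minimum, and $\gamma$ is again hyperbolic. In these last two
cases Lemma \ref{systole} applies.

Thus the injectivity radius of $N\setminus\Sigma$ is bounded below outside the $R/4$-tubes.
By Lemmas \ref{angles} and \ref{systole}, $\Sigma$ has bounded volume and injectivity radius
bounded below.

Now take any sequence $N_j$ of such cone-manifolds. After passing to a subsequence, the
singular loci and the cone angles converge. So do the flat circle bundles over the singular
loci, since their holonomies lie in a compact group. By the compactness theorem for
manifolds of bounded geometry and bounded volume, we may also assume that the complements of
the open $R/2$-tubes converge smoothly. The limit is a compact hyperbolic manifold with
embedded tubular collars $R/2\le r<R$. Filling in the tubes gives a closed cone-manifold $N$
with tube radius at least $R$, and $N_j$ converges to $N$. By Proposition \ref{isom}, the
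subsequence is eventually isometric to $N$. This proves the first statement.

If all cone angles are at most $\pi/4$, then (\ref{collar}) shows that the tube radius is
greater than $0.75$, which exceeds $R_n$. So the second statement follows from the first.
\end{proof}

\end{document}
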